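# Invariant graphs under exponential dichotomy: a short proof by two-point problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of D. Chen's invariant graph theorem for well-posed and ill-posed semilinear equations driven by a semiflow. The linear part may generate a bi-semigroup or have non-dense domain. Existence, uniqueness, $C^1$ smoothness and continuity in the base point all follow from one estimate for a boundary value problem on a finite interval, used with two different exponents.

## 1. Introduction

### 1.1. motivation

Consider the equation
$$\dot z(t)=\mathcal C(t\omega)z(t)+f(t\omega,z(t)) \tag{$\clubsuit$}$$
in a Banach space, where $\omega\mapsto t\omega$ is a semiflow. Theorem A of Chen [Che19b] attaches a family of invariant Lipschitz graphs to an exponential dichotomy of the linear part. The initial value problem may be ill-posed, the domain need not be dense, and the rates may depend on $\omega$.

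Chen's proof first verifies a nonlinear cone condition, called the (A) (B) condition, for each type of equation. It then passes to discrete time and invokes the graph transform and regularity theory of [Che19a]. Our purpose is to give a direct proof. The closest earlier work is the following.

**(I)** The sharp gap condition goes back to Miklavčič [Mik91] and Romanov [Rom93]. Castañeda and Rosa [CR96] and Latushkin and Layton [LL99] obtained it by contraction in exponentially weighted spaces on a half-line. A recent nonautonomous treatment of well-posed equations, including $C^1$ smoothness, is [CKO25]. We use the same weighted norms.

**(II)** Prescribing one component at each end of a finite interval is Shilnikov's device; see [SSTC98, Chapter 5] for its use in constructing invariant manifolds. Chaperon's generating maps [Cha08], ElBialy's work on bi-semigroups [ElB12], and [Che19b] itself rest on the same problem.

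**(III)** For non-dense domains, the geometric series in Lemma 3.1 is the idea of Magal and Ruan [MR09, Proposition 2.14]. Magal and Seydi [MS16] construct the Green operator on an infinite interval as a limit of resolvent approximations. We do not need that operator.

**(IV)** Smoothness is usually proved by scales of weighted spaces [VvG87, CL88], by fiber contraction or Lipschitz jets [HPS77], or by narrowing tangent cones [KH95, §6.2]. The use of two exponents is taken from the first method, and our argument is an analytic relative of the last. We have not seen it in the form given here.

### 1.2. nontechnical overview of the result and proof

**Theorem A.** *Let the linear part of $(\clubsuit)$ have a uniform dichotomy $X_\omega\oplus Y_\omega$, and let $f$ be Lipschitz in $z$ and satisfy the gap condition (G) of §2.2. Assume one of the following for all $\omega$:*

- *$(\circ1)$ $f(\omega,0)=0$;*
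- *$(\circ2)$ $\sup_{t\ge0}\sup_z|f(t\omega,z)|<\infty$.*

*Then there is a unique positively invariant family of graphs of $1$-Lipschitz maps $\Psi_\omega:X_\omega\to Y_\omega$ with $\Psi_\omega(0)=0$ in case $(\circ1)$, and $\sup_{t\ge0}|\Psi_{t\omega}(0)|<\infty$ in case $(\circ2)$. Under the smoothness condition (S) of §2.2, each $\Psi_\omega$ is $C^1$.*

Theorems 4.1 and 4.2 give the full statements, with the Lipschitz constants and the continuity in $\omega$.

Here is the idea. Solve $(\clubsuit)$ on $[0,T]$ with $x(0)=a$ and $y(T)=b$, and put $G_T(a,b)=y(0)$. The gap provides exponents $\gamma_1<\gamma_2$ with two properties. The solutions with $b=0$ grow, and separate from one another, at most like $e^{\gamma_1t}$. The influence of $b$ on $G_T$ is at most of order $e^{-\gamma_2T}$. Hence $\Psi=\lim_{T\to\infty}G_T(\cdot,0)$ exists, and
$$\Psi(a)=G_T(a,\eta_T(a)),\qquad \operatorname{Lip}\eta_T=O(e^{\gamma_1T}).$$
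Freezing $\eta_T$ replaces $\Psi$ by a $C^1$ map, with a first-order error $O(e^{-(\gamma_2-\gamma_1)T})$. This gives differentiability and continuity of the derivative in one step.

No cone condition, graph transform or variational equation on an infinite interval is used. The definition of $\Psi$ involves no exponent, so rates that vary with $\omega$ require no extra work.

Three of the additional assertions in [Che19b] are false as literally stated, among them $C^1$ smoothness for operators that are not Hille–Yosida. We supply the missing hypotheses in Remark 4.3 and give counterexamples in the appendix. Theorem B of [Che19b], on normally hyperbolic manifolds, is a separate result and is not treated here.

### 1.3. structure of this paper

Section 2 states the hypotheses, Section 3 solves the two-point problem, and Section 4 proves the theorem.

**Guide to Notation:**

- $x(t)=P_{t\omega}z(t)$ and $y(t)=Q_{t\omega}z(t)$ are the components of $z(t)$.
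- A hat denotes the difference of two solutions.
- The argument $\omega$ is dropped from constants when it is fixed.

## 2. Uniform dichotomy and gap condition

### 2.1. three types of equations

Let $M$ be a topological space with a continuous semiflow. Let $Z$ be a Banach space, $Z_0$ a closed subspace, and $f:M\times Z_0\to Z$ continuous.

A *uniform dichotomy* consists of the following data. There are strongly continuous projections $P_\omega$ and $Q_\omega=I-P_\omega$ on $Z_0$, of norm at most $C_1$, with ranges $X_\omega$ and $Y_\omega$. There are linear cocycles $U(t,\omega):X_\omega\to X_{t\omega}$ and $V(t,\omega):Y_{t\omega}\to Y_\omega$, the second running backward, such that
$$|U(t,r\omega)|\le e^{\mu_s(\omega)t},\qquad |V(t,r\omega)|\le e^{-\mu_u(\omega)t}\qquad(t,r\ge0).$$

For continuous $g$, consider the linear equation
$$\dot z=\mathcal C(t\omega)z+g(t). \tag{2.1}$$
A function $z$ solves $(\clubsuit)$ if it solves (2.1) with $g(t)=f(t\omega,z(t))$. We will also refer to the system
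$$\begin{aligned}
x(t)&=U(t-t_1,t_1\omega)x(t_1)+\int_{t_1}^tU(t-s,s\omega)P_{s\omega}g(s)\,ds,\\
y(t)&=V(t_2-t,t\omega)y(t_2)-\int_t^{t_2}V(s-t,t\omega)Q_{s\omega}g(s)\,ds,
\end{aligned}\qquad t_1\le t\le t_2. \tag{2.2}$$

In types I and II below, $\mathcal C(\omega)=A+L(\omega)$, where $A$ is closed and $L:M\to\mathcal L(Z_0,Z)$ is strongly continuous. The function $\ell(\omega)=\sup_{t\ge0}|L(t\omega)|$ is finite and locally bounded. Solutions are continuous and *mild*:
$$z(t)=z(t_1)+A\int_{t_1}^tz(s)\,ds+\int_{t_1}^t\big(L(s\omega)z(s)+g(s)\big)\,ds.$$
In types I and III, $Z_0=Z$, and $U(t,\omega)P_\omega z$ and $V(t,\omega)Q_{t\omega}z$ are continuous in $(t,\omega,z)$.

**(type I)** $A$ generates a $C_0$ semigroup or bi-semigroup. For $g=0$, the mild solutions are exactly the functions given by (2.2).

**(type II)** $Z_0=\overline{D(A)}$ and $A$ is an MR operator. We use only the following property of these operators [MR09]. For $z(0)\in Z_0$ and continuous $g$, the equation $\dot z=Az+g$ has a unique mild solution in $Z_0$, and
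$$|z(t)|\le\delta(t)\sup_{[0,t]}|g|\quad\text{if }z(0)=0,$$
where $\delta$ is nondecreasing and $\delta(0+)=0$. The initial value problem for (2.1) is then uniquely solvable, by contraction on intervals of length $h$ with $\ell\delta(h)<1$. We assume that the resulting cocycle for $g=0$ equals $U$ on $X_\omega$ and maps $Y_\omega$ bijectively onto $Y_{t\omega}$ with inverse $V$.

**(type III)** By definition, the solutions of (2.1) are the continuous solutions of (2.2).

In each type, solutions restrict to subintervals, and $z(r+\cdot)$ solves the equation over $r\omega$.

We call the equation *regular* if it is of type I or III, or of type II with $\limsup_{t\to0}\delta(t)/t\le m$ for some finite $m\ge1$. This includes all Hille–Yosida operators. Otherwise we call it *singular* and put $m=1$.

### 2.2. norms and constants

On $Z_0$ we use the equivalent norm $|z|_\omega=\max\{|P_\omega z|,|Q_\omega z|\}$. Forcing terms are measured by $[g]_\omega=|g|_\omega$ in types I and III, and by $[g]_\omega=mC_1|g|$ in type II. We assume
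$$[f(t\omega,z)-f(t\omega,z')]_{t\omega}\le\varepsilon(\omega)|z-z'|_{t\omega}\qquad(t\ge0).$$
On $[0,T]$ set
$$\|z\|_\gamma=\sup_t e^{-\gamma t}|z(t)|_{t\omega},\qquad \|g\|_\gamma=\sup_t e^{-\gamma t}[g(t)]_{t\omega}.$$

In the singular case, let $h$ be the largest of $1,\frac12,\frac14,\dots$ with $\ell\delta(h)\le\frac12$. For $p>0$ define:

| | regular | singular |
|---|---|---|
| $k(\gamma,p)$ | $1/p$ | $2\delta(h)e^{\lvert\mu_u\rvert+\lvert\gamma\rvert}/(1-e^{-ph})$ |
| $I_\omega$ | $(\mu_s+\varepsilon,\ \mu_u-\varepsilon)$ | $(\mu_s,\ \mu_u)$ |

In case $(\circ2)$, replace $I_\omega$ by $I_\omega\cap(0,\infty)$. Let $\gamma_1<\gamma_2$ be the points trisecting $I_\omega$, and let
$$\rho=\gamma_2-\gamma_1,\qquad \kappa=\max_{i=1,2}\max\{k(\gamma_i,\gamma_i-\mu_s),\,k(\gamma_i,\mu_u-\gamma_i)\},\qquad\theta=\varepsilon\kappa .$$

**(G)** For every $\omega$, the interval $I_\omega$ is nonempty. In the singular case, also $\varepsilon<1/(3\kappa)$.

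In the regular case, (G) says that $\mu_u-\mu_s>2\varepsilon$, together with $\mu_u>\varepsilon$ in case $(\circ2)$. It gives $\theta\le\varepsilon/(\varepsilon+\rho)$. Thus $\theta<1$ in both cases. Put
$$K=\frac1{1-\theta},\qquad 
\beta=\begin{cases}\varepsilon/(\mu_u-\mu_s-\varepsilon)&\text{(regular)},\\ K\theta&\text{(singular)}.\end{cases}$$
Then $\beta<1$.

**(S)** Each $f(\omega,\cdot)$ is $C^1$. In the singular case, $D_zf$ is also norm continuous on $M\times Z_0$.

From now on we assume (G) and one of $(\circ1)$, $(\circ2)$.

## 3. Relation between dichotomy and the two-point problem

Throughout this section $\omega$ and $T>0$ are fixed.

### 3.1. the linear problem

**Lemma 3.1.** *For $a\in X_\omega$, $b\in Y_{T\omega}$ and continuous $g$, equation (2.1) has a unique solution $z=\mathcal S_\omega(a,b,g)$ on $[0,T]$ with $x(0)=a$ and $y(T)=b$. It satisfies*
$$\begin{aligned}
|x(t)|&\le e^{\mu_st}|a|+k(\gamma,\gamma-\mu_s)e^{\gamma t}\|g\|_\gamma&&(\gamma>\mu_s),\\
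|y(t)|&\le e^{-\mu_u(T-t)}|b|+k(\gamma,\mu_u-\gamma)e^{\gamma t}\|g\|_\gamma&&(\gamma<\mu_u).
\end{aligned}\tag{3.1}$$
*In the regular case, moreover,*
$$\begin{aligned}
|x(t)|&\le e^{\mu_st}|a|+\int_0^te^{\mu_s(t-s)}[g(s)]_{s\omega}\,ds,\\
|y(t)|&\le e^{-\mu_u(T-t)}|b|+\int_t^Te^{-\mu_u(s-t)}[g(s)]_{s\omega}\,ds.
\end{aligned}\tag{3.2}$$

*Proof.* Clearly (3.2) implies (3.1) in the regular case.

*Type III.* Everything can be read off from (2.2).

*Type I.* It suffices to show that the mild solutions are those of (2.2). For $0<s\le T$ put
$$\Gamma_s(t)=\begin{cases}U(t-s,s\omega)P_{s\omega}g(s),&t\ge s,\\-V(s-t,t\omega)Q_{s\omega}g(s),&t<s.\end{cases}$$
This function solves the homogeneous equation on each side of $s$ and jumps by $g(s)$ at $s$. Hence
$$\Gamma_s(t)=\Gamma_s(0)+A\int_0^t\Gamma_s(r)\,dr+\int_0^tL(r\omega)\Gamma_s(r)\,dr+\mathbf 1_{s\le t}\,g(s).$$
Integrate in $s$, using Fubini's theorem and the closedness of $A$. This shows that $\int_0^T\Gamma_s\,ds$, the integral part of (2.2), is a mild solution of (2.1). Every other mild solution differs from it by a homogeneous one.

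*Type II.* Let $z$ solve (2.1) on $[s,t]$, and let $w$ be the solution with $w(s)=0$. Since $z-w$ solves the homogeneous equation,
$$x(t)=U(t-s,s\omega)x(s)+P_{t\omega}w(t),\qquad y(s)=V(t-s,s\omega)\big(y(t)-Q_{t\omega}w(t)\big).$$
For $[s,t]=[0,T]$, the second identity says that prescribing $y(T)$ is equivalent to prescribing $y(0)$. This gives existence and uniqueness.

For short intervals, $\sup|w|\le\delta(t-s)(\ell\sup|w|+\sup|g|)$. Therefore
$$|x(t)|\le e^{\mu_s(t-s)}|x(s)|+d\sup_{[s,t]}[g],\qquad |y(s)|\le e^{-\mu_u(t-s)}|y(t)|+d\sup_{[s,t]}[g], \tag{3.3}$$
where
$$d=\frac{e^{|\mu_u|(t-s)}\,\delta(t-s)}{m\,(1-\ell\delta(t-s))}.$$

In the regular case, $d\le(1+o(1))(t-s)$ as $t-s\to0$. Iterating (3.3) over finer and finer uniform partitions gives Riemann sums, and (3.2) follows in the limit.

In the singular case, iterate (3.3) in steps of length $h$ away from $t$, the last step possibly being shorter. Then $d\le2\delta(h)e^{|\mu_u|}$. The $j$-th step, $j\ge0$, contributes at most $2\delta(h)e^{|\mu_u|+|\gamma|}e^{\gamma t}\|g\|_\gamma\,e^{-pjh}$, with $p=\gamma-\mu_s$ for $x$ and $p=\mu_u-\gamma$ for $y$. Summing over $j$ gives (3.1). ∎

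In particular,
$$\|\mathcal S_\omega(a,b,g)\|_\gamma\le\max\{|a|,e^{-\gamma T}|b|\}+\kappa\|g\|_\gamma\qquad(\gamma=\gamma_1,\gamma_2). \tag{3.4}$$

### 3.2. the nonlinear problem

**Proposition 3.2.** *For $a\in X_\omega$ and $b\in Y_{T\omega}$, equation $(\clubsuit)$ has a unique solution on $[0,T]$ with $x(0)=a$ and $y(T)=b$. Write $G_{T,\omega}(a,b)=y(0)$.*

1. *Any two solutions on $[0,T]$ satisfy*
$$\|\hat z\|_\gamma\le K\max\{|\hat x(0)|,\,e^{-\gamma T}|\hat y(T)|\}\qquad(\gamma=\gamma_1,\gamma_2). \tag{3.5}$$
2. *$\operatorname{Lip}G_{T,\omega}(\cdot,b)\le\beta$.*
3. *Under (S), $G_{T,\omega}$ is $C^1$.*

*Proof.* Put $F(z)(t)=f(t\omega,z(t))$. By (3.4), the map $z\mapsto\mathcal S_\omega(a,b,F(z))$ is a $\theta$-contraction of $C([0,T],Z_0)$ in both norms $\|\cdot\|_{\gamma_i}$. This gives existence and uniqueness. Applying (3.4) to $\hat z$ gives (1).

(2) Let $\hat y(T)=0$. In the singular case, (3.1) and (3.5) give $|\hat y(0)|\le\theta\|\hat z\|_{\gamma_1}\le K\theta|\hat x(0)|$.

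In the regular case, take any $\gamma\in(\mu_s+\varepsilon,\mu_u-\varepsilon)$. By (3.2), $e^{-\gamma t}|\hat x(t)|$ is at most a convex combination of $|\hat x(0)|$ and $\frac{\varepsilon}{\gamma-\mu_s}\|\hat z\|_\gamma$. Also $e^{-\gamma t}|\hat y(t)|\le\frac{\varepsilon}{\mu_u-\gamma}\|\hat z\|_\gamma$. Both fractions are less than $1$, so $\|\hat z\|_\gamma\le|\hat x(0)|$. Hence $|\hat y(0)|\le\frac{\varepsilon}{\mu_u-\gamma}|\hat x(0)|$, and we let $\gamma\downarrow\mu_s+\varepsilon$.

(3) Let $E=L^1([0,T],Z)$ in the regular case and $E=C([0,T],Z)$ in the singular case. By Lemma 3.1, $\mathcal S_\omega(0,0,\cdot)$ extends to a bounded operator $E\to C([0,T],Z_0)$.

The map $F:C([0,T],Z_0)\to E$ has Gâteaux derivative $DF(z)v=D_zf(\cdot\,\omega,z(\cdot))v(\cdot)$. Indeed, the difference quotients converge boundedly and pointwise, and in the singular case uniformly. If $z_n\to z$ and $\sup|v_n|\le1$, then $(DF(z_n)-DF(z))v_n\to0$ in the same sense, and hence in $E$. So $F$ is $C^1$.

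The contraction above is therefore $C^1$ in $(a,b,z)$, and the implicit function theorem applies. ∎

## 4. Invariant manifolds

### 4.1. existence, uniqueness and smoothness

**Theorem 4.1.** *There is a unique family of maps $\Psi_\omega:X_\omega\to Y_\omega$, $\omega\in M$, such that:*

1. *$\operatorname{Lip}\Psi_\omega\le1$;*
2. *$\Psi_\omega(0)=0$ in case $(\circ1)$, and $\sup_{t\ge0}|\Psi_{t\omega}(0)|<\infty$ in case $(\circ2)$;*
3. *each point of $\operatorname{Graph}\Psi_\omega$ is the initial value of a solution of $(\clubsuit)$ on $\mathbb R_+$ with $z(t)\in\operatorname{Graph}\Psi_{t\omega}$ for all $t\ge0$.*

*In fact $\operatorname{Lip}\Psi_\omega\le\beta(\omega)$, and in case $(\circ2)$*
$$|\Psi_{r\omega}(a)|\le k(0,\mu_u(\omega))\sup_{t\ge0,\,z}[f(t\omega,z)]_{t\omega}\qquad(r\ge0,\ a\in X_{r\omega}). \tag{4.1}$$
*Under (S), each $\Psi_\omega$ is $C^1$.*

*Proof.* Fix $\omega$ and $a\in X_\omega$. The number $N=\sup_{t\ge0}e^{-\gamma_1t}[f(t\omega,0)]_{t\omega}$ is finite: it vanishes in case $(\circ1)$, and $\gamma_1>0$ in case $(\circ2)$.

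*Step 1: the limit.* Let $z_T$ be the solution on $[0,T]$ with $x(0)=a$ and $y(T)=0$. By (3.4),
$$\|z_T\|_{\gamma_1}\le K(|a|+\kappa N).$$
Let $z$ be any solution on $[0,T]$ with $x(0)=a$ and $\|z\|_{\gamma_1}\le R$. Then $|y(T)|\le Re^{\gamma_1T}$, so (3.5) with $\gamma_2$ gives
$$\|z-z_T\|_{\gamma_2}\le KRe^{-\rho T}. \tag{4.2}$$
Taking $z=z_{T'}|_{[0,T]}$ with $T'>T$, we see that $z_T$ converges uniformly on bounded intervals. Its limit $z(\cdot\,;a)$ solves $(\clubsuit)$, because $\mathcal S_\omega$ is continuous. Define
$$\Psi_\omega(a)=y(0;a)=\lim_{T\to\infty}G_{T,\omega}(a,0).$$
Proposition 3.2(2) gives $\operatorname{Lip}\Psi_\omega\le\beta$.

In case $(\circ1)$, $a=0$ gives $z_T=0$, so $\Psi_\omega(0)=0$. In case $(\circ2)$, the second inequality of (3.1) with $\gamma=0$ gives (4.1), since that inequality holds over $r\omega$ with the constants of $\omega$.

*Step 2: invariance.* Restricting $z_T$ to $[r,T]$ gives
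$$y_T(r)=G_{T-r,r\omega}(x_T(r),0).$$
The maps $G_{T-r,r\omega}(\cdot,0)$ are $1$-Lipschitz and converge pointwise to $\Psi_{r\omega}$. Hence $y(r;a)=\Psi_{r\omega}(x(r;a))$.

*Step 3: uniqueness.* Let $\Psi'$ also satisfy (1)–(3). Let $z$ be a solution that starts at $a+\Psi'_\omega(a)$ and stays in the graphs of $\Psi'$. Then $|y(t)|\le|x(t)|+B$, where $B=\sup_t|\Psi'_{t\omega}(0)|$. Either $B=0$ or $\gamma_1>0$. So on every $[0,T]$, the first inequality of (3.1) gives
$$\|z\|_{\gamma_1}\le|a|+\theta\|z\|_{\gamma_1}+\kappa N+B.$$
Thus (4.2) holds for all $T$, with $R=K(|a|+\kappa N+B)$. It follows that $z=z(\cdot\,;a)$ and $\Psi'_\omega(a)=\Psi_\omega(a)$.

*Step 4: smoothness.* Assume (S). Write $\Psi=\Psi_\omega$, $G_T=G_{T,\omega}$ and $\eta_T(a)=y(T;a)$. Uniqueness in the two-point problem gives $\Psi(a)=G_T(a,\eta_T(a))$.

Apply (3.5) with $\gamma_1$ to the solutions $z_{T'}$ and let $T'\to\infty$. Then apply (3.5) with $\gamma_2$ on $[0,T]$. We obtain
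$$\operatorname{Lip}\eta_T\le Ke^{\gamma_1T},\qquad \operatorname{Lip}G_T(a,\cdot)\le Ke^{-\gamma_2T}.$$
Consequently
$$|\Psi(a')-G_T(a',\eta_T(a))|\le K^2e^{-\rho T}|a'-a|.$$
The operator $\Lambda_T(a)=D_1G_T(a,\eta_T(a))$ is norm continuous in $a$, and the last inequality gives
$$\limsup_{v\to0}\frac{|\Psi(a+v)-\Psi(a)-\Lambda_T(a)v|}{|v|}\le K^2e^{-\rho T}. \tag{4.3}$$
Comparing (4.3) for $T$ and $T'$ yields
$$\sup_a|\Lambda_T(a)-\Lambda_{T'}(a)|\le K^2\big(e^{-\rho T}+e^{-\rho T'}\big). \tag{4.4}$$
So $\Lambda_T$ converges uniformly to a continuous $\Lambda$. Letting $T\to\infty$ in (4.3) shows that $D\Psi=\Lambda$. ∎

### 4.2. continuity in the base point

**Theorem 4.2.** *Assume that $\mu_s$, $\mu_u$, $\varepsilon$, $1/\rho$ and $\sup_{t\ge0}|f(t\omega,0)|$ are locally bounded functions of $\omega$. Then $(\omega,\zeta)\mapsto\Psi_\omega(P_\omega\zeta)$ is continuous on $M\times Z_0$.*

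*If also (S) holds and $(\omega,z,v)\mapsto D_zf(\omega,z)v$ is continuous, then $(\omega,\zeta,v)\mapsto D\Psi_\omega(P_\omega\zeta)P_\omega v$ is continuous.*

*Proof.* The constants $\gamma_i$, $\kappa$, $K$ and $N$ are locally bounded. So the convergence in (4.2) and (4.4) is locally uniform in the parameters, and it suffices to treat $z_T$ and $\Lambda_T$ for fixed $T$. On $[0,T]$, the weighted norms are locally uniformly equivalent to the supremum norm.

First, $\mathcal S_\omega(P_\omega\zeta,0,g)$ is continuous in $(\omega,\zeta,g)$. In types I and III this follows from (2.2). In type II, let $z^0$ be its value at $(\omega_0,\zeta_0,g_0)$. Then
$$\mathcal S_\omega(P_\omega\zeta,0,g)-z^0=\mathcal S_\omega\Big(P_\omega(\zeta-z^0(0)),\ -Q_{T\omega}z^0(T),\ g-g_0+\big(L(\cdot\,\omega)-L(\cdot\,\omega_0)\big)z^0\Big).$$
All three arguments on the right tend to zero as $(\omega,\zeta,g)\to(\omega_0,\zeta_0,g_0)$, and (3.4) applies.

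Now $z_T$ is the fixed point of $\Phi(u)=\mathcal S_\omega(P_\omega\zeta,0,f(\cdot\,\omega,u))$, so
$$\|z_T-u\|_{\gamma_1}\le K\|\Phi(u)-u\|_{\gamma_1}\quad\text{for every }u.$$
Take for $u$ the fixed point at $(\omega_0,\zeta_0)$. The right side then tends to zero, which proves that $z_T$ is continuous in $(\omega,\zeta)$. Hence so is $z(\cdot\,;P_\omega\zeta)$, uniformly on bounded intervals.

Finally, $\Lambda_T(P_\omega\zeta)P_\omega v=Q_\omega u(0)$, where $u$ is the fixed point of the $\theta$-contraction
$$u\mapsto\mathcal S_\omega\big(P_\omega v,\,0,\,D_zf(\cdot\,\omega,z(\cdot\,;P_\omega\zeta))u\big).$$
The same argument shows that this fixed point is continuous in $(\omega,\zeta,v)$. ∎

**Remark 4.3** (comparison with [Che19b, §4.3]). In cases (i) and (ii) of Chen's detailed theorem, $m=1$. We may take for $\varepsilon$ his max-norm Lipschitz constant $\varepsilon_m$, or his $\varepsilon'=2C_1\sup_t\operatorname{Lip}f(t\omega,\cdot)$. His assumptions are
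$$\inf_\omega\{\mu_u-\mu_s-(1+c)\varepsilon\}>0\quad\text{for some }c>1,$$
together with $\inf_\omega(\mu_u-\varepsilon)>0$ in case $(\circ2)$. They imply (G) and $\inf\rho>0$, and our $\beta$ is the smallest Lipschitz constant that he allows.

His case (iii), for MR operators, assumes that $\varepsilon$ lies below a suitable positive threshold. Condition (G) provides an explicit one. His almost continuity assumption on the rates is not needed.

Thus Theorems 4.1 and 4.2 contain his statements, subject to the following three corrections.

- (a) In the singular case, $C^1$ smoothness needs more than smoothness of each $f(\omega,\cdot)$. We assume continuity of $D_zf$ in (S). See Example A.1.
- (b) For bounded $f$ and bounded rates with $\inf\mu_u>0$, (4.1) gives $\sup_\omega|\Psi_\omega(0)|<\infty$. In the singular case this requires $\ell$ to be bounded too. See Example A.2.
- (c) In case $(\circ2)$, continuity in $\omega$ needs the local bound on $\sup_t|f(t\omega,0)|$. See Example A.3.

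Continuity of the derivative in $\omega$ is understood in the strong operator topology, as it is for the projections and cocycles. Example A.4 shows that norm continuity can fail.

## Appendix A. some concrete examples

These examples are not used in the proofs.

**Example A.1** (failure of smoothness). Let $\nu$ be the Cantor measure on the middle-thirds set $C$, and let $Y=BUC(\mathbb R)$. Put
$$Z=\mathbb R\times(Y\oplus\mathbb R\nu),\qquad Z_0=\mathbb R\times Y,\qquad A(x,\varphi)=(0,\varphi-\varphi').$$
The domain of $A$ consists of those $(x,\varphi)\in Z_0$ whose distributional derivative $\varphi'$ lies in $Y\oplus\mathbb R\nu$. Solving the transport equation shows that $A$ is an MR operator, with
$$\delta(t)=e^t\Big(t+\sup_r\nu([r,r+t])\Big).$$
For $L=0$ and $X=\mathbb R$, there is a dichotomy with $\mu_s=0$ and $\mu_u=1$.

Let $M=\mathbb R_+$ with the translation semiflow, and let $d(s)=\operatorname{dist}(s,C)$. Put
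$$f(s,(x,\varphi))=(0,\varepsilon_0\,p(s,x)\nu),\qquad p(s,x)=\frac{d(s)x^2}{d(s)^2+x^2},$$
with $p=0$ when $d(s)=0$. The function $p$ is continuous, and for each $s$ it is smooth and $1$-Lipschitz in $x$. For all small $\varepsilon_0>0$, Theorem 4.1 applies in case $(\circ1)$, and
$$\Psi_0(x)(r)=-\varepsilon_0\int_{q\ge r}e^{-(q-r)}p(q-r,x)\,\nu(dq).$$
For fixed $r$ this is $o(x)$, by dominated convergence. So $D\Psi_0(0)$ would have to vanish if it existed.

Now take $x_n=3^{-n}/2$ and $r=-x_n$. The right thirds of the $n$-th level intervals of $C$ carry half of $\nu$. For $q$ in these thirds, $x_n/3\le d(q+x_n)\le x_n$, so $p(q+x_n,x_n)\ge x_n/6$. Hence $|\Psi_0(x_n)|\ge\varepsilon_0e^{-2}x_n/12$, and $\Psi_0$ is not differentiable at $0$.

**Example A.2** (failure of the uniform bound). Let $Z_0=c_0$, $b=(\sqrt n)_{n\ge1}$ and $Z=c_0\oplus\mathbb Rb$. The operator $A=\operatorname{diag}(-n)$, with domain $\{z\in c_0:Az\in Z\}$, is an MR operator with $\delta(t)=t+\sqrt t$.

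Let $M=\mathbb N$ with the trivial flow, and let $E_n$ be the $n$-th coordinate projection. Take $L(n)=(n+1)E_n$, $Q_n=E_n$ and $f\equiv b$. Then $\mu_s=-1$, $\mu_u=1$ and $\varepsilon=0$, but $\Psi_n\equiv-\sqrt n\,e_n$.

**Example A.3** (failure of continuity). Let $M=\mathbb R_+\times[0,1]$ with $t(s,p)=(s+t,p)$, and consider $\dot y=y+f(t\omega)$ on $Y=\mathbb R$. Fix a nonzero continuous $\chi\ge0$ supported in $[0,1]$. Put $f(s,p)=e^{1/p}\chi(s-1/p)$ for $p>0$, and $f(s,0)=0$.

Then $f$ is continuous and bounded along every orbit. However, $\Psi_{(0,p)}=-\int e^{-u}\chi(u)\,du\ne0$ for $p>0$, while $\Psi_{(0,0)}=0$.

**Example A.4** (strong versus norm continuity). Let $M=\mathbb N\cup\{\infty\}$ be the one-point compactification, with the trivial flow, and let $E_\infty=0$. On $c_0\times c_0$ consider $\dot x=-E_nx$, $\dot y=y+x/4$, with $f(x,y)=(0,x/4)$. Then $\Psi_n=-\frac14(I+E_n)^{-1}$ converges to $\Psi_\infty$ strongly but not in norm.
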